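# The approximate Loebl–Komlós–Sós Conjecture: a proof without the sparse decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hladký, Komlós, Piguet, Simonovits, Stein and Szemerédi showed in four papers that, for $\alpha>0$ and large $k$, an $n$-vertex graph with at least $(\frac12+\alpha)n$ vertices of degree at least $(1+\alpha)k$ contains all trees on $k$ vertices. We give a short, self-contained proof that uses no regularity lemma.

The tree is cut into pieces of bounded size. Minimizing a sum of squares tells us where these pieces should go. A random labelling and Hall's theorem then supply disjoint copies of the pieces, from which the tree is assembled greedily. The resulting threshold for $k$ is exponential in a power of $1/\alpha$.

**Mathematics Subject Classification:** 05C35 (primary), 05C05 (secondary).
**Keywords:** Loebl–Komlós–Sós Conjecture; tree embedding; sparse graph; fractional matching; local lemma.

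## 1 Introduction

### 1.1 Statement of the problem

If all degrees of a graph are at least $k-1$, then any tree on $k$ vertices can be embedded in it one vertex at a time. Loebl, Komlós and Sós proposed that half of the vertices may be exempted from this condition.

**Conjecture 1.1** ([EFLS95]). *If at least half of the vertices of a graph have degree at least $k-1$, then the graph contains all trees on $k$ vertices.*

We give a new proof of the following approximate version.

**Theorem 1.2** (Hladký, Komlós, Piguet, Simonovits, Stein, Szemerédi). *Given $\alpha>0$, there is $k_0$ such that the following holds for all $k>k_0$ and all $n$. If an $n$-vertex graph $G$ has at least $(\frac12+\alpha)n$ vertices of degree at least $(1+\alpha)k$, then $G$ contains every tree on $k$ vertices.*

This is Theorem 1.3 of [HKP+I], the main result of the series [HKP+I]–[HKP+IV]. That proof takes about two hundred journal pages, and we know of no other. The proof below quotes only Hall's theorem, the Chernoff bound and the Lovász local lemma.

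### 1.2 The regularity lemma and the size of the shrubs

Proofs by the regularity method remove a bounded number of vertices from the tree, leaving components, called *shrubs*, of small linear size. These are embedded in regular pairs. When $k=o(n)$ there may be no such pairs. The sparse decomposition of [HKP+I] provides substitutes: a nowhere-dense subgraph, an avoiding set, and vertices of huge degree. Their interaction leads to ten configurations, each needing an embedding argument.

We remove a small *linear* number of vertices instead, so that the shrubs have *bounded* size. There are then boundedly many shapes of shrub, and disjoint copies of each shape can be laid out in $G$ in advance. This needs only a fractional matching with small edge weights, whether $G$ is locally dense or not. The sparse decomposition is therefore bypassed, and we do not reprove it.

### 1.3 The Loebl–Komlós–Sós and Erdős–Sós Conjectures

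Loebl's original case of Conjecture 1.1, with $k$ about $n/2$, was solved approximately by Ajtai, Komlós and Szemerédi [AKS95], and exactly for large $n$ by Zhao [Zha11]. For $k$ linear in $n$, Piguet and Stein [PS12] obtained an approximate solution. Hladký and Piguet [HP16] and Cooley [Coo09] made it exact for large $n$.

The Erdős–Sós Conjecture has the same conclusion under the hypothesis that the average degree exceeds $k-2$. It was proved in 2026 by the AI model GPT-6 Astra; see [RS26, Woo26] for expositions. Theorem 1.2 does not follow by applying that result to a subgraph. Indeed, join a clique on slightly more than $k/2$ vertices completely to an independent set of size $k/2$. No subgraph of this graph has average degree much above $3k/4$. We use neither the Erdős–Sós theorem nor its method.

### 1.4 Related tree containment problems

Pokrovskiy [Pok24] developed a way to reduce sparse embedding problems to dense ones for trees of bounded degree. In Theorem 1.2 the degrees of the tree are unrestricted.

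Several of our ingredients have precedents.

- The parity condition on shrubs goes back to [AKS95, PS12]. Setting aside huge degrees, cleaning by repeated deletion, and splitting the vertices at random all occur in [HKP+I]–[HKP+IV].
- Our *frames* are a sparse relative of the skew-matching pairs that Davoodi, Piguet, Řada and Sanhueza-Matamala [DPRS26] use in cluster graphs.
- Kathapurkar and Montgomery [KM22] build small trees from matchings between random sets, in dense digraphs.
- Balancing loads by convex minimization is classical [Fuj80, Haj90]. Here it replaces the Gallai–Edmonds argument of [PS12].

### 1.5 Overview of the proof

Each vertex not of huge degree spreads at most one unit of weight thinly over its neighbours. This is done so that the received weights, or *loads*, are as even as possible. Call a vertex *large* if its degree is at least $(1+\alpha)k$. One of three things happens.

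1. Many large vertices of load at most 2 have many neighbours of huge degree.
2. Many edges join large vertices of load at most 1 to large vertices of load at most 2.
3. Some set $Y$ of large vertices sends almost all its edges to a disjoint set of size less than $2|Y|$.

In each case we find the tree greedily or obtain a frame, which is a fractional plan for the embedding (Sections 3.2–3.4). A single embedding lemma, proved in Section 3.5, turns any frame into a copy of the tree.

## 2 Notation and preliminaries

### 2.1 General notation

Decreasing $\alpha$ strengthens Theorem 1.2, so we assume $\alpha\le\frac1{10}$. Throughout,
$$\eta=\alpha/10,\qquad \Omega=\eta^{-8},\qquad \delta=\Omega^{-5},\qquad C=\lceil4\delta^{-2}\rceil,$$
and $k$ is sufficiently large in terms of $\alpha$ alone. The tree $T$ has $k$ vertices, and $G$ is a graph on a set $V$ of $n$ vertices. The vertices in
$$H=\{v\in V:\deg(v)>\Omega k\}$$
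are called *huge*.

We write $N(v)$ for the neighbourhood of $v$ in $G$, and $\deg(v,X)=|N(v)\cap X|$. The number of adjacent ordered pairs in $X\times Y$ is $e(X,Y)$. For a function $g$ on $V$ we put $g(X)=\sum_{x\in X}g(x)$.

**Fact 2.1.** *A graph with $m\ge1$ vertices and at least $km$ edges contains $T$.*

*Proof.* Repeatedly deleting vertices of degree less than $k$ cannot remove all the edges. What remains has minimum degree at least $k$, so $T$ embeds greedily. ∎

**Lemma 2.2** (Chernoff bound; see [DP09]). *Let $Z$ be a sum of independent random variables with values in $[0,c]$, and let $0<\lambda<1$. Then $\Pr(|Z-\mathbb EZ|>\lambda\,\mathbb EZ)\le2\exp(-\lambda^2\mathbb EZ/(3c))$.*

**Lemma 2.3** (Local lemma; see [AS16]). *Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $\Delta$ of the others. If $\mathrm ep(\Delta+1)\le1$, then with positive probability none of them occurs.*

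### 2.2 Cutting the tree

Root $T$ anywhere, and let $T_1,T_2$ be its colour classes. We are free to choose their numbering.

**Definition 2.4** (cut, shrub). A set $W\subseteq V(T)$ containing the root is a *cut* if each component of $T-W$ has at most $C$ vertices and has all its neighbours in just one of the sets $W_i=W\cap T_i$. The component is then called an *$i$-shrub*.

Each shrub is rooted at its vertex nearest to the root of $T$. Within an $i$-shrub, the vertices of even depth lie in $T_{3-i}$ and those of odd depth lie in $T_i$. Let $a_i$ and $b_i$ be the total numbers of vertices of even and of odd depth, respectively, in the $i$-shrubs. Then
$$a_1+b_1+a_2+b_2\le k\qquad\text{and}\qquad b_1+a_2\le|T_1|.\tag{2.1}$$

**Lemma 2.5.** *The tree $T$ has a cut $W$ with $|W|\le\delta^2k$.*

*Proof.* While more than $C$ vertices remain, take a deepest vertex whose remaining subtree has more than $C$ vertices, put it in $W_0$, and discard that subtree. Finally add the root to $W_0$. Then $|W_0|\le k/C+1$, and the components of $T-W_0$ have at most $C$ vertices.

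Consider a component whose parent lies in $T_i$. Add to the cut each of its vertices that has a child in $W_0\cap T_{3-i}$. These vertices lie in $T_i$, so the rest of the component splits into $i$-shrubs. Over all components we add at most $|W_0|$ vertices, and $2k/C+2\le\delta^2k$. ∎

### 2.3 Balanced weightings

A *weighting* is a function $f:V\times V\to[0,k^{-1/2}]$ with $f(x,y)=0$ unless $xy$ is an edge of $G-H$. We think of $f(x,y)$ as weight sent from $x$ to $y$, and put
$$f^+(x)=\sum_yf(x,y),\qquad f^-(y)=\sum_xf(x,y).$$
We call $f^-(y)$ the *load* of $y$. The weighting $f|X$ agrees with $f$ on $X\times V$ and is zero elsewhere. For $t>0$ let
$$X_t(f)=\{x:\ f^+(x)=1,\text{ and } f^-(y)\le t\text{ whenever }f(x,y)>0\}.$$
Thus all loads of $f|X_t(f)$ are at most $t$.

**Lemma 2.6.** *Let $D$ be a set of ordered pairs of adjacent vertices of $G-H$. There is a weighting $f$, supported on $D$ and with $f^+\le1$, such that the sets $X_t=X_t(f)$ satisfy the following for all $t>0$.*

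*(i) If $f^-(y)\le t$, then at most $t\sqrt k$ vertices $x\notin X_t$ have $(x,y)\in D$.*

*(ii) If $x\notin X_t$, then at most $\sqrt k$ vertices $y$ of load at most $t$ have $(x,y)\in D$.*

*(iii) If $D$ is symmetric, then every vertex of load greater than 1 lies in $X_1$.*

We call such an $f$ *balanced* on $D$.

*Proof.* Let $d(x)$ be the number of pairs $(x,y)\in D$. The weightings supported on $D$ with $f^+(x)=\min\{1,d(x)/\sqrt k\}$ for all $x$ form a nonempty compact set. Choose one minimizing $\sum_yf^-(y)^2$. We claim that
$$(x,y)\in D,\quad x\notin X_t,\quad f^-(y)\le t\quad\Longrightarrow\quad f(x,y)=k^{-1/2}.\tag{2.2}$$
Otherwise $f^+(x)<d(x)/\sqrt k$, so $f^+(x)=1$. As $x\notin X_t$, some $z$ has $f(x,z)>0$ and $f^-(z)>t$. Moving a little weight from $(x,z)$ to $(x,y)$ lowers the sum of squares, a contradiction. Parts (i) and (ii) follow at once from (2.2).

For (iii), let $J=\{y\notin X_1:f^-(y)>1\}$. Suppose that $y\in J$, $x\notin J$ and $f(x,y)>0$. Then $x\notin X_1$, and hence $f^-(x)\le1$. Applying (2.2) to the pair $(y,x)$ gives $f(y,x)=k^{-1/2}\ge f(x,y)$. So at least as much weight leaves $J$ as enters it, and $f^-(J)\le f^+(J)\le|J|$. Since all loads in $J$ exceed 1, the set $J$ is empty. ∎

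## 3 Embedding trees in sparse graphs

### 3.1 Frames

**Definition 3.1** (frame). A *frame* for a cut $W$ consists of nonempty sets $U_1,U_2\subseteq V$, weightings $f_1,f_2$, and numbers $s_1,s_2\in[\delta k,k/\delta]$. The set $U_2$ is disjoint from $H$, and $U_1$ is either contained in $H$ or disjoint from it. We require the following, for $i=1,2$.

**(F1)** Every vertex $x$ satisfies
$$\frac{a_1f_1^+(x)+b_1f_1^-(x)}{s_1}+\frac{a_2f_2^+(x)+b_2f_2^-(x)}{s_2}\le1-\eta.$$

**(F2)** Every $v\in U_i$ satisfies $f_i^+(N(v))\ge s_i$.

**(F3)** All nonzero values of $f_i^+$ and $f_i^-$ lie in $[\delta,1/\delta]$.

**(F4)** Suppose that $x\in U_{3-i}$ or $f_i^+(x)>0$. Then $\deg(x,U_i)\ge|W_i|$ if $U_i\subseteq H$, and $\deg(x,U_i)\ge\max\{\delta k,|W_i|/\delta\}$ otherwise.

The set $U_i$ will host $W_i$. The $i$-shrubs will be spread according to $f_i/s_i$, with even depths at senders and odd depths at receivers. Condition (F1) says that no vertex is overbooked. By (F2), each vertex of $U_i$ sees enough shrubs. Condition (F3) gives concentration, and (F4) lets us reach the next cut vertex.

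**Lemma 3.2** (Embedding lemma). *If $G$ has a frame for some cut of $T$, then $G$ contains $T$.*

We prove this in Section 3.5, after showing how to find frames.

### 3.2 Pruning

Given a set $U\subseteq V\setminus H$, a weighting $f$ and a number $s$, consider the following rules.

**(P1)** If $0<f^-(x)<\delta$, erase all weight sent to $x$.

**(P2)** If $f^+(x)>0$, and either $f^+(x)<\delta$ or $\deg(x,U)<\delta k$, erase all weight sent by $x$.

**(P3)** If $v\in U$ and $f^+(N(v))<s$, delete $v$ from $U$.

**Fact 3.3.** *Suppose that initially $f^+\le2$, and $f^+(N(v))\ge s+\eta k$ for all $v\in U$. Apply (P1)–(P3) in any order, allowing arbitrary further deletions from $U$ in between. Then (P3) deletes at most $n/\Omega^3$ vertices.*

*Proof.* Each of (P1) and (P2) is used at most once per vertex. One use lowers the current value of
$$\sum_{v\in U}f^+(N(v))=\sum_xf^+(x)\deg(x,U)$$
by at most $\delta\Omega k$. Indeed, either it erases total weight less than $\delta$, and all senders have degree at most $\Omega k$, or it erases weight at most 2 from a sender with $\deg(x,U)<\delta k$.

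A vertex $v$ deleted by (P3) has lost at least $\eta k$ from $f^+(N(v))$ while in $U$. So there are at most $2\delta\Omega n/\eta\le n/\Omega^3$ such vertices. ∎

**Lemma 3.4.** *Let $W$ be a cut with $|W|\le\delta^2k$. Let $U_1,U_2\subseteq V\setminus H$, and let $f_1,f_2$ be weightings with $f_i^+,f_i^-\le2$. Suppose that*

*(a) $e(U_1,U_2)\ge\eta^2kn/\Omega$,*

*(b) $a_1f_1^++b_1f_1^-+a_2f_2^++b_2f_2^-\le k$ at every vertex, and*

*(c) $f_i^+(N(v))\ge(1+3\eta)k$ for $i=1,2$ and all $v\in U_i$.*

*Then $G$ has a frame for $W$.*

*Proof.* Put $s_1=s_2=(1+2\eta)k$. For as long as possible, apply (P1)–(P3) to both triples $(U_i,f_i,s_i)$, together with the following rule.

**(P4)** If $v\in U_i$ and $\deg(v,U_{3-i})<\delta k$, delete $v$ from $U_i$.

A deletion by (P3) lowers $e(U_1,U_2)$ by at most $\Omega k$, and a deletion by (P4) lowers it by less than $\delta k$. By Fact 3.3, the total loss is at most $2kn/\Omega^2+2\delta kn<\eta^2kn/\Omega$. Hence both sets remain nonempty. Condition (F1) follows from (b), and (F2)–(F4) hold because no rule applies any longer. ∎

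### 3.3 Vertices of huge degree

From here to the end of Section 3.4, $G$ satisfies the hypothesis of Theorem 1.2. By Fact 2.1 we may assume that $e(G)<kn$, so $|H|\le2n/\Omega$. Let $L$ be the set of non-huge vertices of degree at least $(1+10\eta)k$, and let $S=V\setminus(L\cup H)$. Then
$$|L|-|S|\ge2\alpha n-|H|\ge19\eta n.\tag{3.1}$$
Fix a cut $W$ as in Lemma 2.5. Fix also a weighting $f$ that is balanced on the set of all ordered pairs of adjacent vertices of $G-H$, and write $X_t=X_t(f)$.

**Lemma 3.5.** *If at least $\eta n$ vertices $v\in L$ have $f^-(v)\le2$ and $\deg(v,H)\ge\eta k$, then $G$ contains $T$.*

The idea is that each such vertex makes up for its huge neighbours by using them to host additional cut vertices.

*Proof.* **Choosing the vertices.** Put $\tau=4/\eta^2$ and $Z=H\cup\{y:f^-(y)>\tau\}$. The total load is at most $n$, so $|Z|\le\eta^2n/2$. The vertices in the hypothesis lie outside $Z$. Let $Q$ consist of those having at least $(1+\eta)k$ neighbours in $Z$. If $|Q|\ge\eta n/2$, then
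$$e(Q,Z)\ge(1+\eta)k|Q|\ge k(|Q|+|Z|),$$
and Fact 2.1 finishes the proof.

Otherwise, at least $\eta n/2$ of the vertices in the hypothesis have fewer than $(1+\eta)k$ neighbours in $Z$. Each has at least $9\eta k$ neighbours outside $Z$, and so lies in $X_\tau$ by Lemma 2.6(ii). Sort them by their degree into $H$, using at most $2/\eta$ intervals of length $\eta k$. We obtain a set $U\subseteq L\cap X_\tau$ with $|U|\ge\eta^2n/4$, and a number $m\in[\eta k,(1+\eta)k)$, such that
$$f^-(v)\le2\quad\text{and}\quad m\le\deg(v,H)<m+\eta k\qquad\text{for all }v\in U.$$

**Enlarging the cut.** Number the colour classes so that $b_2\le b_1$. Then $a_2+2b_2\le k$ by (2.1). Choose $r=\lfloor m-\eta k/2\rfloor$ of the 2-shrubs, or all of them if there are fewer. Add to the cut every vertex of a chosen shrub that has a neighbour in $W$. These vertices lie in $T_1$, so the rest of each chosen shrub splits into 1-shrubs.

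Call the new cut $W'$, with parameters $a_i',b_i'$. Each added vertex is the root of a chosen shrub or the parent of a vertex of $W_2$. Moreover, each chosen shrub contributed at least 1 to $a_2+2b_2$. Hence $W_2'=W_2$,
$$|W_1'|\le r+|W|\le m-\eta k/4,\qquad a_2'+2b_2'\le\max\{k-r,0\}\le(1+\eta)k-m.\tag{3.2}$$

**The weightings.** Put
$$U_1=H,\quad f_1=f|U,\quad s_1=\tau k/\eta,\qquad U_2=U,\quad f_2=f|X_2,\quad s_2=(1+7\eta)k-m.$$
Both $s_i$ lie in $[\delta k,k/\delta]$. Since $f_1^+\le1$ and $f_1^-\le\tau$, the first term of (F1) for $W'$ is at most $\eta$. Since $f_2^+\le1$ and $f_2^-\le2$, by (3.2) the second is at most $(s_2-6\eta k)/s_2\le1-3\eta$. So (F1) holds. By Lemma 2.6(i), each $v\in U_2$ satisfies
$$f_2^+(N(v))=\deg(v,X_2)\ge(1+9\eta)k-m-2\sqrt k\ge s_2+\eta k.$$

**Pruning.** For as long as possible, apply (P1)–(P3) to $(U_2,f_2,s_2)$, apply (P1) to $f_1$, and apply the following two rules.

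**(P5)** If $h\in U_1$ and $\deg(h,U_2)<2s_1$, delete $h$ from $U_1$.

**(P6)** If $v\in U_2$, and either $\deg(v,U_1)<m-\eta k/4$ or $f_1^+(v)<\frac12$, delete $v$ from $U_2$.

Whenever $U_2$ shrinks, we also replace $f_1$ by $f_1|U_2$.

We count the deletions from $U_2$.

- Rule (P3) deletes at most $n/\Omega^3$ vertices, by Fact 3.3.
- Rule (P5) removes at most $2s_1|H|$ edges between the current sets $U_1$ and $U_2$. So the first condition in (P6) accounts for at most $2s_1|H|/(\eta k/4)\le64\eta^4n$ vertices.
- While $v$ is in $U_2$, the value $f_1^+(v)$ starts at 1 and falls only through (P1). That rule erases total weight at most $\delta n$. So the second condition in (P6) accounts for at most $2\delta n$ vertices.

The sum is less than $\eta^2n/4$. Thus $U_2$ remains nonempty, and by (P6) so does $U_1$.

At the end, $f_1^+$ is at least $\frac12$ on $U_2$ and vanishes elsewhere. Together with (P5), this gives (F2) for $i=1$. Together with (P6) and (3.2), it gives (F4) for $i=1$. For $i=2$, condition (F2) follows from (P3), and (F4) follows from (P2), (P5) and $|W_2'|\le\delta^2k$. Finally, (F3) follows from (P1), (P2) and (P6). We have a frame for $W'$, and Lemma 3.2 applies. ∎

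### 3.4 Frames in LKS graphs

*Proof of Theorem 1.2.* Keep the notation fixed before Lemma 3.5, and put
$$A=\{v\in L:f^-(v)\le1\},\qquad B=\{v\in L:f^-(v)\le2,\ \deg(v,H)<\eta k\}.$$
By Lemma 3.5 we may assume that
$$\text{fewer than }\eta n\text{ vertices of }L\setminus B\text{ have load at most }2.\tag{3.3}$$
In both cases below we verify the hypotheses of Lemma 3.4. Lemma 3.2 then gives the theorem.

**Case I: $e(A\cap B,B)\ge\eta^2kn$.** Number the colour classes so that $b_2\le b_1$. Put $U_1=A\cap B$ and $U_2=B$, and let $f_i=f|X_i$ for $i=1,2$. Condition (a) is the assumption of this case. By Lemma 2.6(i), each $v\in U_i$ has at least $(1+9\eta)k-2\sqrt k$ neighbours in $X_i$, which gives (c).

If $f^-(x)\le1$, then the sum in (b) at $x$ is at most $a_1+b_1+a_2+b_2\le k$. If $f^-(x)>1$, then $f_1^-(x)=0$ and $f_2^-(x)\le2$, so the sum is at most $a_1+a_2+2b_2\le k$. This proves (b).

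**Case II: $e(A\cap B,B)<\eta^2kn$.** Consider the disjoint sets
$$Y=\{v\in A\cap B:\deg(v,B)<\eta k\},\qquad P=(S\cap X_1)\cup(L\setminus B).$$
By (3.3) and the assumption of this case, $|A\setminus Y|\le2\eta n$. A neighbour of $v\in Y$ lies in $P$ unless it is huge, lies in $B$, or lies outside $X_1$. Lemma 2.6(i) therefore gives
$$\deg(v,P)\ge(1+8\eta)k-\sqrt k\ge(1+7\eta)k\qquad\text{for all }v\in Y.\tag{3.4}$$

Next we bound $|P|$. Let $L^*$ be the set of vertices of $L$ with load greater than 2. The vertices of $L\setminus A$ have load greater than 1, so they receive weight only from non-huge vertices outside $X_1$. By Lemma 2.6(iii), all these senders lie in $A\cup(S\setminus X_1)$. Hence
$$|L\setminus A|+|L^*|\le f^-(L\setminus A)\le|A|+|S\setminus X_1|.$$
Combining this with (3.3) and (3.1), we get
$$|P|\le|S\cap X_1|+|L^*|+\eta n\le2|A|-(|L|-|S|)+\eta n\le2|Y|-14\eta n.\tag{3.5}$$

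Now let $g$ be balanced on the set of adjacent pairs in $P\times Y$, and put
$$U_1=\{v\in Y:g^-(v)\le2\},\qquad X=X_2(g)\subseteq P.$$
The total load of $g$ is at most $|P|$, so (3.5) gives $|U_1|\ge|Y|-|P|/2\ge7\eta n$. By (3.4) and Lemma 2.6(i), each vertex of $U_1$ has at least $(1+6\eta)k$ neighbours in $X$. As $X$ contains no huge vertex, $|X|\ge|U_1|/\Omega\ge7\eta n/\Omega$.

Let $f_1=g|X$, and let $f_2$ be its reverse, $f_2(x,y)=f_1(y,x)$. Then $f_1^+=f_2^-$ is the indicator function of $X$. The function $f_1^-=f_2^+$ is at most 2, vanishes outside $U_1$, and has total sum $|X|$.

Number the colour classes so that $|T_1|\le k/2$. By (2.1), the sum in (b) is $a_1+b_2\le k$ on $X$, and at most $2(b_1+a_2)\le k$ on $U_1$. It vanishes elsewhere, so (b) holds.

Finally, put $U_2=\{x\in X:f_2^+(N(x))\ge(1+3\eta)k\}$. Then (c) holds for both indices. Since
$$\sum_{x\in X}f_2^+(N(x))=\sum_{v\in U_1}f_2^+(v)\deg(v,X)\ge(1+6\eta)k|X|,$$
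we have
$$2e(U_1,U_2)\ge\sum_{x\in U_2}f_2^+(N(x))\ge3\eta k|X|\ge21\eta^2kn/\Omega.$$
This gives (a). ∎

### 3.5 Proof of the embedding lemma

Fix a frame for a cut $W$. We label the vertices of $G$ at random, join the label classes by matchings, and assemble $T$ from the resulting small trees.

**Setting up the labels.** For $i=1,2$, let $\mathcal F_i$ contain one rooted tree of each isomorphism type with at most $C$ vertices. Take all the trees in $\mathcal F_1\cup\mathcal F_2$ to be vertex-disjoint. Let $M$ be their total number of vertices, and put $\varepsilon=\eta\delta^2/(10MC)$. Both numbers depend only on $\alpha$.

For $F\in\mathcal F_i$, let $n_F$ be the number of $i$-shrubs isomorphic to $F$ as rooted trees. For a vertex $u$ of depth $j$ in $F$, define
$$\pi_u=(1+\varepsilon)^j\,\frac{n_F+\varepsilon k}{s_i},\qquad g_u=\begin{cases}f_i^+&\text{if $j$ is even,}\\ f_i^-&\text{if $j$ is odd.}\end{cases}$$
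Note that $\pi_u\ge\varepsilon\delta$. By (F1) and (F3), every $x\in V$ satisfies
$$\sum_u\pi_ug_u(x)\le(1+\varepsilon)^C\left(1-\eta+M\varepsilon/\delta^2\right)\le1-\eta/2.$$
We can therefore give each $x\in V\setminus H$, independently, at most one label, as follows. It gets the label $u$ with probability $\pi_ug_u(x)$, and each of two extra labels $*_1,*_2$ with probability $\eta/4$.

Let $V_u$ be the set of vertices labelled $u$. Then $g_u>0$ on $V_u$. Put $R_i=U_i$ if $U_i\subseteq H$. Otherwise let $R_i$ be the set of vertices of $U_i$ labelled $*_i$. The sets $R_1$, $R_2$ and all the $V_u$ are pairwise disjoint.

Suppose that $u'$ is a child of $u$ in some $F\in\mathcal F_i$. Let $h(x,y)=f_i(x,y)$ if $u$ has even depth, and $h(x,y)=f_i(y,x)$ otherwise. Then $h^+=g_u$ and $h^-=g_{u'}$. Define
$$w_{uu'}(x,y)=\frac{h(x,y)}{g_u(x)\,g_{u'}(y)},$$
taking this to be zero when $h(x,y)=0$. By (F3), $w_{uu'}\le\delta^{-2}k^{-1/2}$.

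**Choosing a good labelling.** We claim that some labelling has the following properties.

**(L1)** If $x\in U_{3-i}$ or $f_i^+(x)>0$, then $\deg(x,R_i)\ge|W_i|$.

**(L2)** If $v\in U_i$ and $u$ is the root of $F\in\mathcal F_i$, then $\deg(v,V_u)\ge n_F$.

**(L3)** If $u'$ is a child of $u$ and $\theta=(1+\varepsilon/2)\pi_u$, then
$$\sum_{y\in V_{u'}}w_{uu'}(x,y)\ge\theta\ \text{ whenever }g_u(x)>0,\qquad\sum_{x\in V_u}w_{uu'}(x,y)\le\theta\ \text{ whenever }g_{u'}(y)>0.$$

Each requirement belongs to one vertex and concerns a sum of independent variables indexed by its non-huge neighbours. In (L1) and (L2) that vertex may be huge, so we impose the requirement on a fixed subset of its neighbours.

- If $U_i\subseteq H$, then (L1) is just (F4). Otherwise fix $\lceil\max\{\delta k,|W_i|/\delta\}\rceil$ neighbours of $x$ in $U_i$. The expected number of them in $R_i$ is at least $\max\{\eta\delta k/4,\,2|W_i|\}$.
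- For (L2), use (F2) to fix a minimal set $N'\subseteq N(v)$ with $f_i^+(N')\ge s_i$. By (F3), $|N'|\le k/\delta^2+1$. The expected size of $N'\cap V_u$ is at least $\pi_us_i=n_F+\varepsilon k$.
- The two sums in (L3) have at most $\Omega k$ potentially nonzero terms. Their expectations are $\pi_{u'}=(1+\varepsilon)\pi_u$ and $\pi_u$, respectively.

In each case, failure means that the sum deviates from its mean by more than $\varepsilon/4$ times the mean. Also, the mean is at least $\varepsilon\delta^3\sqrt k$ times the largest possible summand. By Lemma 2.2, each requirement fails with probability at most
$$p=2\exp\left(-\varepsilon^3\delta^3\sqrt k/48\right).$$

At most $4M$ requirements belong to any vertex, and each depends on at most $2k/\delta^2$ labels. A non-huge vertex has at most $\Omega k$ neighbours, so its label affects at most $4M\Omega k$ requirements. Thus Lemma 2.3 applies with $\Delta=8M\Omega k^2/\delta^2$ once $k$ is large, whatever the value of $n$. Fix a labelling satisfying (L1)–(L3).

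**Building copies of the shrubs.** Let $u'$ be a child of $u$, let $X\subseteq V_u$, and let $X'$ be the set of vertices of $V_{u'}$ with a neighbour in $X$. By (L3),
$$\theta|X|\le\sum_{x\in X}\sum_{y\in X'}w_{uu'}(x,y)\le\theta|X'|.$$
By Hall's theorem, $G$ has a matching of all of $V_u$ into $V_{u'}$. Fix one for each such pair $u,u'$.

Now let $u$ be the root of $F\in\mathcal F_i$. Following the matchings from any $x\in V_u$ produces a copy of $F$ rooted at $x$, which we call an *$F$-tile*. All tiles are pairwise disjoint, and they avoid $R_1\cup R_2$. Every vertex of even depth in an $F$-tile satisfies $f_i^+>0$.

**Assembling the tree.** We embed $T$ from the root downwards, one cut vertex or one whole shrub at a time. Vertices of $W_i$ go to $R_i$. An $i$-shrub isomorphic to $F\in\mathcal F_i$ goes onto an $F$-tile. The root of $T$ lies in some $W_i$, and it can be placed because $U_{3-i}\ne\emptyset$ and (L1) give $R_i\ne\emptyset$.

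Suppose that the next item is an $i$-shrub isomorphic to $F\in\mathcal F_i$. Its parent has been placed in $U_i$. By (L2), the image of the parent is adjacent to the roots of at least $n_F$ different $F$-tiles. Fewer than $n_F$ such tiles have been used, so we take an unused one.

Suppose that the next item is a vertex of $W_i$. Its parent either lies in $W_{3-i}$ or has even depth in an $i$-shrub. So the image $x$ of the parent satisfies $x\in U_{3-i}$ or $f_i^+(x)>0$. By (L1), $x$ has at least $|W_i|$ neighbours in $R_i$. Fewer than $|W_i|$ vertices of $R_i$ have been used, so we take an unused one.

This embeds all of $T$ and proves Lemma 3.2. ∎

### 3.6 Quantitative aspects

There are at most $4^C$ rooted trees with at most $C$ vertices, so $M\le2C\cdot4^C$. Every lower bound on $k$ used above holds once $k$ exceeds a fixed power of $M/\delta$. Since $C=O(\alpha^{-80})$, Theorem 1.2 holds with $k_0=\exp(O(\alpha^{-80}))$. We have not tried to optimize the exponent. The slack in the degrees is used throughout, and the argument does not settle the exact Conjecture 1.1.
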